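\documentclass[conference]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eseq}{\varepsilon_{\mathrm{seq}}}
\newcommand{\eopt}{\varepsilon^{*}}

\begin{document}

\title{Near-optimal explicit receivers for bosonic multiple access channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a bosonic multiple access channel, light from several senders is mixed on
beamsplitters before it reaches one receiver. Wilde and Guha proposed a
receiver that tests the codeword tuples one at a time, using displacements and
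a non-destructive ``vacuum-or-not'' measurement. They showed that it reaches
the coherent-state Yen-Shapiro region for two senders, no thermal noise, and a
restricted range of photon numbers, and they conjectured that the last
restriction is unnecessary. Here, we prove a stronger statement. For every code
with pure output states, and every order of the tests, the error probability of
this sequential decoder is at most $4\sqrt{2}$ times that of the best quantum
measurement. The receiver therefore achieves the whole coherent-state region,
for any number of senders and all photon numbers, and it attains the optimal
error exponent of every sequence of coherent-state codes. For arbitrary mixed
output states, we prove that a long enough list of randomly drawn rank-one
tests comes within a factor of $4$ of the minimum error probability, and that
this constant is sharp. It follows that displacements and vacuum-or-not
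measurements also suffice in thermal noise, and that one additional squeezer
per mode suffices for squeezed-state encodings.
\end{abstract}

A coding theorem for a quantum channel says that a good decoding measurement
exists, but it rarely says how to build one. The theorem of Holevo, Schumacher,
and Westmoreland \cite{H98,SW97} is an example. Its decoder is a collective
``square-root'' measurement, for which no general optical design is known. This
matters for the pure-loss bosonic channel, where ordinary laser light is an
optimal encoding. The capacity there is $g(N)$ bits per mode \cite{GGLMSY04},
where $N$ is the mean received photon number and
\[
g(x)\equiv(x+1)\log_2(x+1)-x\log_2x .
\]

Sequential decoding \cite{GLM12,S11} replaces the collective measurement by a
series of yes-or-no tests. If message $m$ produces the pure state
$\ket{\phi_m}$, the simplest test is
\begin{equation}
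\{\ket{\phi_m}\bra{\phi_m},\ I-\ket{\phi_m}\bra{\phi_m}\}.
\label{eq:test}
\end{equation}
Wilde, Guha, Tan, and Lloyd showed that these tests achieve the pure-loss
capacity \cite{WGTL12}. They also observed that, for coherent states, each test
amounts to a displacement, a non-destructive vacuum-or-not measurement, and the
inverse displacement.

We study a multiple access channel (MAC) with $K$ senders. In the Heisenberg
picture, it is
\begin{equation}
\hat c=\sum_{k=1}^{K}\sqrt{\eta_k}\,\hat a_k+\sqrt{\eta_0}\,\hat e,
\qquad \sum_{k=0}^{K}\eta_k=1 .
\label{eq:MAC}
\end{equation}
Sender~$k$ controls the mode $\hat a_k$ and has a budget of $N_k$ photons per
mode. The environment $\hat e$ is thermal and contributes $N_T$ photons on
average to the output. For a set $J$ of senders, let
$\nu_J\equiv\sum_{k\in J}\eta_kN_k$ and $R_J\equiv\sum_{k\in J}R_k$, where
$R_k$ is the rate of Sender~$k$. The pure-interference channel has $K=2$ and
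$\eta_0=0$. Using Winter's theorem \cite{W01}, Yen and Shapiro \cite{YS05} found
that its capacity region with coherent-state encodings is
\begin{equation}
R_J\leq g(\nu_J)\quad\text{for all nonempty }J .
\label{eq:YS}
\end{equation}

Wilde and Guha \cite{WG12} applied the tests in (\ref{eq:test}) to this channel.
Their analysis gives (\ref{eq:YS}) with one of the two individual bounds
$g(\nu_{\{k\}})$ lowered to the min-entropy $\log_2(1+\nu_{\{k\}})$. Time sharing
between the two choices recovers (\ref{eq:YS}) when the photon numbers are large
enough. They conjectured that the receiver always achieves (\ref{eq:YS}). They
also asked for explicit receivers for thermal noise and for squeezed inputs,
where the output states are mixed.

Much has been learned about decoding since then. Sen proved the quantum
simultaneous decoding conjecture for any number of senders \cite{S21}. Wilde
recently simplified that proof and applied it to coherent states on a $K$-port
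splitter \cite{W26}. These decoders are built from tilted subspaces or tilted
states in an enlarged Hilbert space. Earlier sequential decoders for mixed
states or for the full MAC region use typical projectors \cite{GLM12,S11} or
dilations of hypothesis tests \cite{W13}. None of them consists of the optical
tests above. The bare tests in (\ref{eq:test}) are usually analyzed with the
quantum union bound of Sen \cite{S11}, as sharpened by Gao \cite{G15}; see
Refs.~\cite{EP25,CL26} for recent instances. In particular, Cheng and Liu
\cite{CL26} use rank-one tests in order of decreasing weight to bound the error
by a constant times the sum of the pairwise errors. That sum can be large even
when the minimum error is small. For the square-root measurement, by contrast,
Barnum and Knill proved that the error is at most twice the minimum, for every
ensemble \cite{BK02}.

In this paper, we prove guarantees of the Barnum-Knill type for sequential
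decoding. One pass through the tests in (\ref{eq:test}) has at most $4\sqrt2$
times the minimum error probability (Theorem~\ref{thm:pure}). For mixed states,
rank-one tests drawn at random lose at most a factor of $4$
(Theorem~\ref{thm:mixed}). Both statements hold for each individual code, with
no dependence on dimension or blocklength. To our knowledge, neither was known
with any constant. We also give a direct random-coding bound for $K$ senders
(Theorem~\ref{thm:MAC}). Together, these results prove the conjecture of
Ref.~\cite{WG12} and answer its questions on thermal noise and squeezing. The
rate regions that appear were known to be achievable with unrestricted
measurements. What is new is that vacuum-or-not receivers achieve them, with
nearly the least possible error.

The paper is organized as follows. Section~\ref{sec:notation} fixes notation.
Sections~\ref{sec:pure} and~\ref{sec:mixed} state the theorems for pure and
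mixed outputs, and the error analyses are in the appendices.
Section~\ref{sec:optical} gives the optical receivers, and
Section~\ref{sec:examples} works through examples that test the constants.
Section~\ref{sec:conc} lists the problems that remain.

\section{Notation and Definitions}
\label{sec:notation}

Hilbert spaces are separable and may be infinite-dimensional. For a unit vector
$\ket{\phi}$, we write $\phi\equiv\ket{\phi}\bra{\phi}$. The trace norm,
Hilbert-Schmidt norm, and operator norm are $\|\cdot\|_1$, $\|\cdot\|_2$, and
$\|\cdot\|_\infty$. The von Neumann entropy is
$H(\rho)\equiv-\Tr\{\rho\log_2\rho\}$.

Suppose that message $m\in\{1,\ldots,M\}$ has probability $p_m$ and leaves the
receiver with the state $\rho_m$. The \emph{minimum error probability} is
\[
\eopt\equiv\inf_{\{\Lambda_m\}}\sum_m p_m\left(1-\Tr\{\Lambda_m\rho_m\}\right),
\]
where the infimum is over operators $\Lambda_m\geq0$ with
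$\sum_m\Lambda_m\leq I$. For a MAC, $m=(m_1,\ldots,m_K)$ is the tuple of
messages, it is uniformly distributed, and $M=\prod_kM_k$. We write
$M_J\equiv\prod_{k\in J}M_k$, and $J^c$ is the complement of $J$. A rate tuple is
\emph{achievable} if it is a limit of rates of codes whose average error
probability tends to zero.

If the states $\rho_m=\phi_m$ are pure, the \emph{sequential decoder} performs
the projective tests in (\ref{eq:test}) for $m=1,2,\ldots,M$ and outputs the
first index that gives ``yes.'' It errs if this index is wrong or if no test
gives ``yes.'' Its error probability is
\[
\eseq\equiv\sum_mp_m\left(1-
\left|\bra{\phi_m}(I-\phi_{m-1})\cdots(I-\phi_1)\ket{\phi_m}\right|^2\right).
\]

\section{General scheme for pure-state outputs}
\label{sec:pure}

Our main result compares the sequential decoder with the optimal measurement.

\begin{theorem}
\label{thm:pure}
Let $\ket{\phi_1},\ldots,\ket{\phi_M}$ be any unit vectors, with probabilities
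$p_1\geq\cdots\geq p_M$. Then
\begin{equation}
\eseq\leq4\sqrt2\;\eopt .
\label{eq:main}
\end{equation}
In particular, for equiprobable messages, (\ref{eq:main}) holds for every order
of the tests.
\end{theorem}

\begin{proof}
We outline the steps here and give the details in Appendices~\ref{app:lemmas}
and~\ref{app:main}. Take the messages to be equiprobable, and let $G$ be the
Gram matrix of the vectors. Define
\begin{equation}
\kappa\equiv2\Tr\{(I+G)^{-1}\}-M .
\label{eq:kappa}
\end{equation}

\textbf{Sequential Decoding.} The amplitudes of the decoder's outcomes solve a
triangular linear system whose matrix is the lower triangle of $G$. The inverse
of this matrix has unit diagonal, which fixes both its trace and its
determinant. These two constraints force $M\eseq\leq4\sqrt2\,\kappa$.

\textbf{Optimal Decoding.} Each $\phi_m$ lies below both $I$ and
$\sum_j\phi_j$, and so it lies below their harmonic mean. This gives
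$\kappa\leq M\eopt$.

Unequal probabilities follow by writing $p$ as a mixture of uniform
distributions on initial segments.
\end{proof}

Theorem~\ref{thm:pure} transfers every vanishing-error coding theorem with pure
outputs to the sequential decoder. It also transfers error exponents, because a
constant factor does not change them. This holds even at rates where the optimal
exponent is unknown.

The same algebra gives an explicit bound for random codes, with no appeal to an
earlier coding theorem. Consider a pure-state MAC
\begin{equation}
x_1,\ldots,x_K\rightarrow\ket{\phi_{x_1,\ldots,x_K}},
\label{eq:pureMAC}
\end{equation}
whose input alphabets may be continuous. Let the inputs $X_1,\ldots,X_K$ be
independent, with distributions $q_1,\ldots,q_K$. For nonempty $J$, let
$\rho_J$ be the output averaged over the inputs in $J$:
\[
\rho_J\equiv\E\{\phi_{X_1,\ldots,X_K}\mid X_{J^c}\}.
\]
Then $H(B|X_{J^c})\equiv\E\,H(\rho_J)$ is the conditional entropy of the
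output~$B$.

\begin{theorem}
\label{thm:MAC}
Let Sender~$k$ draw $M_k$ codewords independently from $q_k$, for one use of
the channel in (\ref{eq:pureMAC}). For every order of the tests and all
$s_J\in[0,1]$,
\begin{equation}
\E\,\eseq\leq\sum_{J\neq\emptyset}2^{|J|+2}\,M_J^{s_J}\;
\E\Tr\{\rho_J^{1+s_J}\}.
\label{eq:rc}
\end{equation}
Sets $J$ that contain a sender with $M_k=1$ may be omitted. Over many uses of
the channel, the sequential decoder achieves the region
\begin{equation}
R_J\leq H(B|X_{J^c})\quad\text{for all nonempty }J,
\label{eq:region}
\end{equation}
with exponentially small error in its interior and without time sharing.
\end{theorem}

\begin{proof}
The error analysis that gives (\ref{eq:rc}) is in Appendix~\ref{app:MAC}. We
deduce (\ref{eq:region}) from it.

\textbf{Codebook Construction.} Regard $n$ uses of the channel as a single use.
Sender~$k$ draws $\lfloor2^{nR_k}\rfloor$ codewords from the $n$-fold product of
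$q_k$. The expected traces in (\ref{eq:rc}) factor, so the term for $J$ is at
most $2^{|J|+2}\,2^{-n[f_J(s_J)-s_JR_J]}$, where
$f_J(s)\equiv-\log_2\E\Tr\{\rho_J^{1+s}\}$.

\textbf{Choice of Rates.} Let $\lambda_i$ be the eigenvalues of $\rho_J$. Since
$-\ln y\geq1-y$,
\[
\frac{f_J(s)}{s}\geq\frac{1}{\ln2}\,\E\sum_i\lambda_i\frac{1-\lambda_i^s}{s}.
\]
As $s\downarrow0$, the right side increases to $H(B|X_{J^c})$ by monotone
convergence. The term for $J$ thus decays exponentially for a suitable $s_J$
whenever $R_J<H(B|X_{J^c})$. Given any point of (\ref{eq:region}), scale it down
slightly and omit the sets that contain a sender of rate zero. All remaining
inequalities are then strict. Finally, some codebook is at least as good as the
average.
\end{proof}

For $K=2$, the region in (\ref{eq:region}) is that of Theorem~1 of
Ref.~\cite{WG12}, with the min-entropy raised to the von Neumann entropy and the
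decoder unchanged. For $K=1$, the bound in (\ref{eq:rc}) has the form found by
Burnashev and Holevo for the square-root measurement \cite{BH98}.

\section{General scheme for mixed-state outputs}
\label{sec:mixed}

Now let the states $\rho_m$ and the probabilities $p_m$ be arbitrary. For each
$m$, choose any way of writing $\rho_m$ as a mixture of pure states:
\begin{equation}
\rho_m=\int\phi\ d\mu_m(\phi).
\label{eq:decomp}
\end{equation}
The pure states need not be orthogonal. This freedom will let us choose states
that are easy to test optically.

The \emph{random sequential decoder} runs for at most $t$ rounds. In each round,
it draws a fresh label $m$ from $p$, draws $\phi$ from $\mu_m$, and performs the
test $\{\phi,I-\phi\}$. On ``yes,'' it stops and outputs $m$. Let
$\varepsilon_t$ be its error probability averaged over the draws, where $t$
answers of ``no'' count as an error.

\begin{theorem}
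\label{thm:mixed}
Let $\Pi$ be any projector of finite rank $d$ such that
$\sum_mp_m\Tr\{\Pi\rho_m\}\geq1-\delta$. Then, for every $t\geq1$,
\begin{equation}
\varepsilon_t\leq4\eopt+8\sqrt\delta+d/t .
\label{eq:finite}
\end{equation}
Moreover,
\begin{equation}
\lim_{t\to\infty}\varepsilon_t\leq1-\frac{(1-\eopt)^2}{2-(1-\eopt)^2}\leq4\eopt,
\label{eq:limit}
\end{equation}
and no constant smaller than $4$ is valid for all ensembles.
\end{theorem}

\begin{proof}
Averaged over the draw, a ``no'' outcome acts on the state by a linear map that
is self-adjoint and positive semi-definite in the Hilbert-Schmidt inner product.
The success probability is then a quadratic form in the states, and the
Cauchy-Schwarz inequality compares it with that of any other measurement.
Appendix~\ref{app:mixed} carries this out. Section~\ref{sec:examples} shows that
the constant is sharp.
\end{proof}

The projector $\Pi$ appears only in the analysis. The draws do not depend on the
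received state, so some fixed list of $t$ labeled tests has error at most
$\varepsilon_t$. The receiver can store that list and needs no randomness.

\begin{remark}
Aaronson proposed randomly ordered projective measurements for the quantum OR
problem \cite{A06}. Bene Watts and Bostanci proved that they work, and showed
that they find a likely event with constant probability under a promise on the
other events \cite{BB22}. The same iteration is the randomized Kaczmarz method
of numerical linear algebra \cite{SV09}. The use of Cauchy-Schwarz against an
optimal measurement follows Barnum and Knill \cite{BK02}. The contribution of
Theorem~\ref{thm:mixed} is the sharp comparison with $\eopt$, for an arbitrary
decomposition (\ref{eq:decomp}).
\end{remark}

\section{Explicit receivers for bosonic multiple access channels}
\label{sec:optical}

Suppose that Sender~$k$ encodes $m_k$ into a product of $n$ coherent states with
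amplitudes $\alpha_k^n(m_k)\in\mathbb{C}^n$, and let
\[
\gamma^n(m)\equiv\sum_k\sqrt{\eta_k}\,\alpha_k^n(m_k).
\]
If $N_T=0$, the output of (\ref{eq:MAC}) is the coherent state
$\ket{\gamma^n(m)}$. As in Refs.~\cite{WGTL12,WG12}, the receiver tests for a
coherent state $\ket{\zeta^n}$ as follows:
\begin{enumerate}
\item Displace the $n$ modes by $-\zeta^n$.
\item Measure $\{\ket0\bra0^{\otimes n},I-\ket0\bra0^{\otimes n}\}$
non-destructively. The vacuum outcome is ``yes.''
\item After ``no,'' displace by $\zeta^n$ to undo Step~1.
\end{enumerate}
Running these steps with $\zeta^n=\gamma^n(m)$, once for each $m$, is the
sequential decoder. By Theorem~\ref{thm:pure}, it is within a factor of
$4\sqrt2$ of optimal for every coherent-state code.

\begin{corollary}
\label{cor:pure}
Let $N_T=0$ and $\eta_kN_k>0$ for $k=1,\ldots,K$. For every $n$ and all rates,
there are coherent-state codebooks of sizes $\lfloor2^{nR_k}\rfloor$, in which
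every codeword meets its photon budget, for which the receiver above has
\[
\eseq\leq\sum_{J\neq\emptyset}2^{3|J|+2}\,2^{-nE(\nu_J,R_J)},
\]
where
\[
E(\nu,R)\equiv\max_{0\leq s\leq1}
\left\{\log_2\left[(1+\nu)^{1+s}-\nu^{1+s}\right]-sR\right\}.
\]
We have $E(\nu,R)>0$ for $R<g(\nu)$. The receiver thus achieves the whole region
(\ref{eq:YS}), for all $K$, $\eta_k$, and $N_k$.
\end{corollary}

\begin{proof}
Apply (\ref{eq:rc}) to a block of $n$ modes. Let $q_k$ be the i.i.d.\ circular
Gaussian distribution of variance $N_k$, conditioned on
$\|\alpha_k^n\|^2\leq nN_k$. This event has probability at least $1/2$, because
the median of a gamma distribution is below its mean \cite{CR86}. The density of
$q_k$ is therefore at most twice the Gaussian density. It follows that $\rho_J$
is at most $2^{|J|}$ times a displaced $n$-mode thermal state with $\nu_J$
photons per mode. A one-mode thermal state with $\nu$ photons has eigenvalues
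$\nu^j/(1+\nu)^{j+1}$ for $j\geq0$. Monotonicity of eigenvalues now gives
\[
\Tr\{\rho_J^{1+s}\}\leq4^{|J|}\left[(1+\nu_J)^{1+s}-\nu_J^{1+s}\right]^{-n},
\]
which proves the bound. The expression in braces in $E(\nu,R)$ vanishes at $s=0$
and has derivative $g(\nu)-R$ there.
\end{proof}

If $N_T>0$, the output is the average of the coherent states
$\ket{\gamma^n(m)+z^n}$, where $z^n$ is i.i.d.\ circular Gaussian with variance
$N_T$. This is a decomposition of the form (\ref{eq:decomp}). The random
sequential decoder therefore draws $m$ and $z^n$ in each round and runs the same
three steps with
\[
\zeta^n=\gamma^n(m)+z^n .
\]
In other words, it guesses the noise along with the messages. The idea extends
to all Gaussian outputs.

\begin{corollary}
\label{cor:gauss}
Consider any code for which each received state $\rho_m$ is a mixture of
Gaussian states of finitely many modes. For every $\xi>0$, a fixed finite
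sequence of Gaussian unitaries and vacuum-or-not measurements decodes it with
error at most $4\eopt+\xi$. Moreover:
\begin{enumerate}
\item[(a)] If each $\rho_m$ is a mixture of coherent states, all the unitaries
can be displacements.
\item[(b)] If the $\rho_m$ are Gaussian with a common covariance matrix, all the
unitaries after the first can be displacements.
\end{enumerate}
\end{corollary}

\begin{proof}
By Williamson's theorem, a Gaussian state is a Gaussian unitary applied to a
product of thermal states \cite{WPG12}. Thermal states are mixtures of coherent
states. Each $\rho_m$ thus has a decomposition (\ref{eq:decomp}) into vectors
$U\ket{0\cdots0}$ with $U$ a Gaussian unitary. To test such a vector, apply
$U^\dagger$, measure vacuum-or-not, and apply $U$. Theorem~\ref{thm:mixed} then
gives the list of tests. In case~(a), each $U$ is a displacement. In case~(b),
one Gaussian unitary maps all the $\rho_m$ to displaced thermal states. This
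leaves $\eopt$ unchanged and reduces the problem to case~(a).
\end{proof}

To state the resulting rates, let each sender transmit displaced copies of a
fixed one-mode Gaussian state, such as a squeezed vacuum. Let the displacements
have centered Gaussian distributions that respect the budgets. Write $\Sigma_0$
for the covariance matrix of the output when the displacements are fixed,
normalized so that the vacuum has $I/2$. Write $\Sigma_k$ for the covariance of
Sender~$k$'s contribution to the output mean. With
$h(\Sigma)\equiv g(\sqrt{\det\Sigma}-1/2)$, the region
\begin{equation}
R_J\leq h\Big(\Sigma_0+\sum_{k\in J}\Sigma_k\Big)-h(\Sigma_0)
\quad\text{for all }J\neq\emptyset
\label{eq:gaussregion}
\end{equation}
is achievable with an unrestricted measurement. See Refs.~\cite{YS05,AB22} for
two senders, and Appendix~\ref{app:limit} for a derivation that keeps the
codewords exactly Gaussian. By Corollary~\ref{cor:gauss}(b), one fixed squeezer
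per mode, followed by displacements and vacuum-or-not measurements, achieves
(\ref{eq:gaussregion}). This covers the squeezed-state rates of Yen and Shapiro
that lie outside (\ref{eq:YS}).

For coherent inputs, no squeezer is needed, and (\ref{eq:gaussregion}) becomes
\[
R_J\leq g(\nu_J+N_T)-g(N_T).
\]
For $K=1$, this is the classical capacity of the thermal-noise channel
\cite{GGCH14}.

Corollary~\ref{cor:gauss} is not specific to the MAC. In a coherent-state code
for the bosonic broadcast channel \cite{GSE07} or interference channel
\cite{GSW11}, each receiver's state given its own message is a mixture of
coherent states. Case~(a) then applies to each receiver separately. It also
applies under classical phase noise or fading. Position-based
entanglement-assisted codes \cite{QWW18} that use two-mode squeezed states have
Gaussian outputs, so the corollary covers them as well. There, the tests act on
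the receiver's stored modes together with the channel output.

\begin{remark}
The bound in (\ref{eq:finite}) also controls the number of tests. Suppose that
the $n$ modes being tested contain more than $nN'$ photons with probability at
most $\delta>0$. The subspace with at most $nN'$ photons has dimension
$\binom{n+\lfloor nN'\rfloor}{n}\leq2^{ng(N')}$. Hence
$\lceil2^{ng(N')}/\delta\rceil$ tests give an error of at most
$4\eopt+9\sqrt\delta$.
\end{remark}

\section{Examples}
\label{sec:examples}

Our first example compares rate regions for the pure-interference channel when
each sender delivers $\nu$ photons per mode. The sum rate in the convex hull
region of Ref.~\cite{WG12} is at most $g(\nu)+\log_2(1+\nu)$, whereas
Corollary~\ref{cor:pure} gives $g(2\nu)$. At $\nu=1/2$, these are $1.96$ and $2$
bits. At $\nu=0.01$, they are $0.095$ and $0.142$ bits. Their ratio tends to
$1/2$ as $\nu\to0$. The improvement is thus largest at low photon number, which
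is also where joint detection has its greatest relative advantage over homodyne
and heterodyne detection.

Our second example is pulse-position modulation with $M$ slots and pulse
amplitude $\alpha$. All distinct codewords have overlap $c=e^{-|\alpha|^2}$.
Solving the triangular system of Lemma~\ref{lem:gram} gives the amplitude for
decoding message $m$ correctly:
\[
A_{mm}=1-c+c(1-c)^{m-1}.
\]
Thus $\eseq\leq2c$ for all $M$, although the sum of pairwise errors grows like
$Mc^2$.

Now set $c=1/M$ and let $M\to\infty$. Then
$\sum_m(1-A_{mm})=(1-1/M)^M$, and each term is at most $1/M$, so
$M\eseq\to2/e$. By symmetry, the square-root measurement succeeds with
probability $(\Tr\{\sqrt G\}/M)^2$, where
\[
\Tr\{\sqrt G\}=(M-1)\sqrt{1-1/M}+\sqrt{2-1/M}.
\]
This gives $M\eopt\leq3-2\sqrt2+o(1)$. The best possible constant in
Theorem~\ref{thm:pure} therefore lies between
\[
\frac{2}{e(3-2\sqrt2)}\approx4.29\qquad\text{and}\qquad4\sqrt2\approx5.66 .
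\]

Our third example shows that Theorem~\ref{thm:mixed} is sharp. Take two
equiprobable pure states with squared overlap $q\in(0,1)$. Repeating a test after
``no'' has no effect, so the random decoder in effect alternates between the two
tests. With probability $1/2$, it tests the true state first and succeeds.
Otherwise, the first test gives a false ``yes'' with probability $q$, and each
later test that is reached gives ``yes'' with probability $1-q$. Hence
\[
\lim_{t\to\infty}\varepsilon_t
=\frac12\left(q+(1-q)\frac{q(1-q)}{1-q^2}\right)=\frac{q}{1+q}.
\]
The minimum error is $\eopt=(1-\sqrt{1-q})/2$, and the ratio of the two tends to
$4$ as $q\to0$.

\section{Conclusion}
\label{sec:conc}

We have shown that sequential rank-one tests lose only a constant factor in
error probability against the optimal measurement, for pure and for mixed
states. In optics, a receiver made of displacements and vacuum-or-not
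measurements is therefore near-optimal for every coherent-state code, with or
without thermal noise. It achieves the full Yen-Shapiro region, as Wilde and
Guha conjectured. Adding Gaussian unitaries extends the guarantee to all codes
with Gaussian outputs.

Several problems remain. The receivers use exponentially many tests in the
blocklength, and we have assumed that each test is ideal. The vacuum-or-not
measurement has a proposed atom-optical realization \cite{OPJ13}, but we have
not addressed its implementation or its tolerance to loss.

The exact constant in Theorem~\ref{thm:pure} is open. The second example shows
that it exceeds $4$, so a single pass in a fixed order is strictly worse than
random testing in the worst case. A constant factor also matters when the error
probability is held fixed, so our results do not give optimal second-order
rates.

Finally, a ``yes'' outcome replaces the received state by the tested one. Our
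receivers accordingly decode all desired messages at once. They do not provide
the optical successive decoder that Ref.~\cite{WG12} also asks for.

\begin{thebibliography}{99}

\bibitem{H98} A.~S. Holevo, ``The capacity of the quantum channel with general
signal states,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~269--273, 1998.

\bibitem{SW97} B.~Schumacher and M.~D. Westmoreland, ``Sending classical
information via noisy quantum channels,'' \emph{Phys. Rev. A}, vol.~56,
pp.~131--138, 1997.

\bibitem{GGLMSY04} V.~Giovannetti, S.~Guha, S.~Lloyd, L.~Maccone, J.~H. Shapiro,
and H.~P. Yuen, ``Classical capacity of the lossy bosonic channel: The exact
solution,'' \emph{Phys. Rev. Lett.}, vol.~92, 027902, 2004.

\bibitem{GLM12} V.~Giovannetti, S.~Lloyd, and L.~Maccone, ``Achieving the Holevo
bound via sequential measurements,'' \emph{Phys. Rev. A}, vol.~85, 012302, 2012.

\bibitem{S11} P.~Sen, ``Achieving the Han-Kobayashi inner bound for the quantum
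interference channel by sequential decoding,'' arXiv:1109.0802, 2011.

\bibitem{WGTL12} M.~M. Wilde, S.~Guha, S.-H. Tan, and S.~Lloyd, ``Explicit
capacity-achieving receivers for optical communication and quantum reading,''
arXiv:1202.0518, 2012.

\bibitem{W01} A.~Winter, ``The capacity of the quantum multiple-access
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, pp.~3059--3065, 2001.

\bibitem{YS05} B.~J. Yen and J.~H. Shapiro, ``Multiple-access bosonic
communications,'' \emph{Phys. Rev. A}, vol.~72, 062312, 2005.

\bibitem{WG12} M.~M. Wilde and S.~Guha, ``Explicit receivers for
pure-interference bosonic multiple access channels,'' arXiv:1204.0521, 2012.

\bibitem{S21} P.~Sen, ``Unions, intersections and a one-shot quantum joint
typicality lemma,'' \emph{S\={a}dhan\={a}}, vol.~46, 2021.

\bibitem{W26} M.~M. Wilde, ``Quantum simultaneous decoding via pretty-good
measurements of tilted states,'' arXiv:2610.15955, 2026.

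\bibitem{W13} M.~M. Wilde, ``Sequential decoding of a general classical-quantum
channel,'' arXiv:1303.0808, 2013.

\bibitem{G15} J.~Gao, ``Quantum union bounds for sequential projective
measurements,'' \emph{Phys. Rev. A}, vol.~92, 052331, 2015.

\bibitem{EP25} S.~Escobar and A.~Pechan, ``Pretty good bounds on the worst-case
pretty good measurement,'' arXiv:2508.19085, 2025.

\bibitem{CL26} H.-C. Cheng and P.-C. Liu, ``Multiple quantum hypothesis testing:
One-shot pairwise bounds and sharp asymptotics,'' arXiv:2606.06246, 2026.

\bibitem{BK02} H.~Barnum and E.~Knill, ``Reversing quantum dynamics with
near-optimal quantum and classical fidelity,'' \emph{J. Math. Phys.}, vol.~43,
pp.~2097--2106, 2002.

\bibitem{BH98} M.~V. Burnashev and A.~S. Holevo, ``On the reliability function
for a quantum communication channel,'' \emph{Probl. Inf. Transm.}, vol.~34,
pp.~97--107, 1998.

\bibitem{A06} S.~Aaronson, ``QMA/qpoly $\subseteq$ PSPACE/poly: De-Merlinizing
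quantum protocols,'' in \emph{Proc. IEEE Conf. Computational Complexity}, 2006.

\bibitem{BB22} A.~Bene Watts and J.~Bostanci, ``Quantum event learning and
gentle random measurements,'' arXiv:2210.09155, 2022.

\bibitem{SV09} T.~Strohmer and R.~Vershynin, ``A randomized Kaczmarz algorithm
with exponential convergence,'' \emph{J. Fourier Anal. Appl.}, vol.~15,
pp.~262--278, 2009.

\bibitem{CR86} J.~Chen and H.~Rubin, ``Bounds for the difference between median
and mean of gamma and Poisson distributions,'' \emph{Statist. Probab. Lett.},
vol.~4, pp.~281--283, 1986.

\bibitem{WPG12} C.~Weedbrook \emph{et al.}, ``Gaussian quantum information,''
\emph{Rev. Mod. Phys.}, vol.~84, pp.~621--669, 2012.

\bibitem{AB22} E.~J.~D. Anderson and B.~A. Bash, ``Fundamental limits of
thermal-noise lossy bosonic multiple access channel,'' arXiv:2207.00139, 2022.

\bibitem{GGCH14} V.~Giovannetti, R.~Garc\'{\i}a-Patr\'on, N.~J. Cerf, and A.~S.
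Holevo, ``Ultimate classical communication rates of quantum optical channels,''
\emph{Nature Photon.}, vol.~8, pp.~796--800, 2014.

\bibitem{GSE07} S.~Guha, J.~H. Shapiro, and B.~I. Erkmen, ``Classical capacity
of bosonic broadcast communication and a minimum output entropy conjecture,''
\emph{Phys. Rev. A}, vol.~76, 032303, 2007.

\bibitem{GSW11} S.~Guha, I.~Savov, and M.~M. Wilde, ``The free space optical
interference channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.

\bibitem{QWW18} H.~Qi, Q.~Wang, and M.~M. Wilde, ``Applications of
position-based coding to classical communication over quantum channels,''
\emph{J. Phys. A}, vol.~51, 444002, 2018.

\bibitem{OPJ13} D.~K.~L. Oi, V.~Poto\v{c}ek, and J.~Jeffers, ``Nondemolition
measurement of the vacuum state or its complement,'' \emph{Phys. Rev. Lett.},
vol.~110, 210504, 2013.

\bibitem{KM01} S.~Kwapie\'n and J.~Mycielski, ``On the Kaczmarz algorithm of
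approximation in infinite-dimensional spaces,'' \emph{Studia Math.}, vol.~148,
pp.~75--86, 2001.

\bibitem{HS05} R.~Haller and R.~Szwarc, ``Kaczmarz algorithm in Hilbert space,''
\emph{Studia Math.}, vol.~169, pp.~123--132, 2005.

\bibitem{GK70} I.~C. Gohberg and M.~G. Krein, \emph{Theory and Applications of
Volterra Operators in Hilbert Space}. American Mathematical Society, 1970.

\bibitem{YKL75} H.~P. Yuen, R.~S. Kennedy, and M.~Lax, ``Optimum testing of
multiple hypotheses in quantum detection theory,'' \emph{IEEE Trans. Inf.
Theory}, vol.~21, pp.~125--134, 1975.

\end{thebibliography}

\appendices

\section{Useful lemmas}
\label{app:lemmas}

In this appendix, the $M$ pure states are equiprobable. Let
$G_{jm}\equiv\langle\phi_j|\phi_m\rangle$, and let $L$ be the strictly lower
triangular part of $G$, so that $G=I+L+L^\dagger$. Define
\begin{align*}
C&\equiv(I+L)^{-1}, & S&\equiv\tfrac12(I+G),\\
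P&\equiv\tfrac12(C+C^\dagger), & T&\equiv S^{1/2}PS^{1/2},
\end{align*}
and $F\equiv M-\Tr\{PG\}$. Note that $S\geq I/2$, that
$\Tr\{S\}=\Tr\{G\}=M$, and that $\kappa=\Tr\{S^{-1}\}-M$.

The triangular system in the first lemma is standard in the theory of the
Kaczmarz algorithm \cite{KM01,HS05}. Our estimates were suggested by Matsaev's
weak-type bound for triangular truncation \cite{GK70}, but they do not use it.

\begin{lemma}
\label{lem:gram}
Let $A\equiv CG$. The sequential decoder outputs $j$ on the input $\phi_m$ with
probability $|A_{jm}|^2$. Furthermore,
\begin{gather}
M\eseq\leq2F,\qquad F=2\Tr\{I-T\},\label{eq:F}\\
0<T\leq I,\qquad\Tr\{P\}=M,\qquad\det T=(\det S)^2,\label{eq:T}
\end{gather}
and $P=CSC^\dagger$.
\end{lemma}

\begin{proof}
Fix $m$, and let $a_j\equiv\bra{\phi_j}(I-\phi_{j-1})\cdots(I-\phi_1)
\ket{\phi_m}$. Outcome $j$ has probability $|a_j|^2$. By induction on $j$,
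\[
(I-\phi_{j-1})\cdots(I-\phi_1)\ket{\phi_m}
=\ket{\phi_m}-\sum_{i<j}a_i\ket{\phi_i}.
\]
Hence $a_j+\sum_{i<j}G_{ji}a_i=G_{jm}$, which says that $a_j=A_{jm}$.

Every complex number satisfies $1-|a|^2\leq2(1-\operatorname{Re}a)$. Also,
$\operatorname{Re}\Tr\{CG\}=\Tr\{PG\}$ because $G$ is Hermitian. Thus
\[
M\eseq=\sum_m(1-|A_{mm}|^2)\leq2F .
\]

The matrix $C$ is triangular with unit diagonal, so $\Tr\{P\}=M$ and $\det C=1$.
Substituting $G=2S-I$ gives $F=2M-2\Tr\{PS\}=2\Tr\{I-T\}$. Since
$S=\tfrac12(C^{-1}+(C^{-1})^\dagger)$, we have $CSC^\dagger=P$. Therefore
$\det P=\det S$ and $\det T=(\det S)^2$.

Finally, the Hermitian part of $S^{-1/2}C^{-1}S^{-1/2}$ is $I$, so this matrix
equals $I+iW$ for some Hermitian $W$. Then
\begin{align*}
T&=(S^{1/2}CS^{1/2})(S^{1/2}CS^{1/2})^\dagger\\
&=(I+iW)^{-1}(I-iW)^{-1}=(I+W^2)^{-1},
\end{align*}
and so $0<T\leq I$.
\end{proof}

\begin{lemma}
\label{lem:det}
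We have $\Tr\{I-T\}\leq\sqrt2\,\kappa$.
\end{lemma}

\begin{proof}
Let $U\equiv I-S^{-1}$, whose eigenvalues are less than one. Since
$\Tr\{S^{-1}T\}=\Tr\{P\}=M$, we have two expressions for $\kappa$:
\[
\kappa=-\Tr\{U\}=\Tr\{S^{-1}(I-T)\}.
\]
Let $U_+$ be the positive part of $U$, and let $V\equiv I+\sqrt2\,U_+$. Then
\begin{align*}
I&=(2-\sqrt2)S^{-1}+(\sqrt2-1)(I+\sqrt2\,U)\\
&\leq(2-\sqrt2)S^{-1}+(\sqrt2-1)V .
\end{align*}
Taking the trace against $I-T\geq0$ gives
\begin{equation}
\Tr\{I-T\}\leq(2-\sqrt2)\kappa+(\sqrt2-1)\Tr\{V(I-T)\}.
\label{eq:split}
\end{equation}

Apply $x\geq1+\ln x$ to the eigenvalues of $V^{1/2}TV^{1/2}$ and use
(\ref{eq:T}):
\begin{align*}
\Tr\{VT\}&\geq M+\ln\det V+\ln\det T\\
&=M+\Tr\{\ln V\}-2\Tr\{\ln(I-U)\}.
\end{align*}
Let $u$ run over the eigenvalues of $U$, and write $u_+\equiv\max\{u,0\}$. It
follows that
\begin{multline*}
\Tr\{V(I-T)\}\\
\leq\sum_u\left[\sqrt2\,u_+-\ln(1+\sqrt2\,u_+)+2\ln(1-u)\right].
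\end{multline*}
Now $y-\ln(1+y)\leq y^2/2$ for $y\geq0$, and $\ln(1-u)\leq-u-u_+^2/2$ for $u<1$.
Each bracket is thus at most $u_+^2-2u-u_+^2=-2u$, and so
$\Tr\{V(I-T)\}\leq2\kappa$. Substituting into (\ref{eq:split}) gives the
coefficient $(2-\sqrt2)+2(\sqrt2-1)=\sqrt2$.
\end{proof}

The next lemma uses the dual bound for state discrimination \cite{YKL75}, with a
harmonic mean as the feasible point.

\begin{lemma}
\label{lem:dual}
We have $\kappa\leq M\eopt$.
\end{lemma}

\begin{proof}
On the span of the vectors, $\Phi\equiv\sum_m\phi_m$ is invertible. Let
$\Omega\equiv2\Phi(I+\Phi)^{-1}$, so that $\Omega^{-1}=(I+\Phi^{-1})/2$ on this
span. For a positive definite operator $Q$, the inequality $\phi\leq Q$ is
equivalent to $\bra\phi Q^{-1}\ket\phi\leq1$. From $\phi_m\leq\Phi$, we obtain
$\bra{\phi_m}\Omega^{-1}\ket{\phi_m}\leq1$, and hence $\phi_m\leq\Omega$. This
remains true when $\Omega$ is extended by zero outside the span.

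The operators $\Phi$ and $G$ have the same nonzero eigenvalues, with
multiplicity. Every measurement therefore satisfies
\begin{align*}
\sum_m\Tr\{\Lambda_m\phi_m\}&\leq\Tr\{\Omega\}\\
&=2\Tr\{G(I+G)^{-1}\}=M-\kappa,
\end{align*}
which is the claim.
\end{proof}

\begin{lemma}
\label{lem:L1L2}
If $G-I=\Delta+\Xi$ with $\Delta$ and $\Xi$ Hermitian, then
\[
M\eseq\leq2\|\Delta\|_2^2+4\|\Xi\|_1 .
\]
\end{lemma}

\begin{proof}
Since $\Tr\{G\}=\Tr\{P\}=M$, we can write $F=\Tr\{(I-P)(G-I)\}$. We bound two
norms of $I-P$.

First, $0<T\leq I$ gives $0<P\leq S^{-1}\leq2I$, so $\|I-P\|_\infty\leq1$.

Second, $Z\equiv I-C$ is strictly lower triangular, so $\Tr\{Z^2\}=0$. Its
Hermitian part is $I-P$. Using $S\geq I/2$ and $CSC^\dagger=P$, we find
\begin{align*}
\|I-P\|_2^2&=\tfrac12\Tr\{ZZ^\dagger\}\leq\Tr\{ZSZ^\dagger\}\\
&=\Tr\{S\}-2\Tr\{PS\}+\Tr\{P\}=F .
\end{align*}

H\"older's inequality now gives
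\[
F\leq\sqrt F\,\|\Delta\|_2+\|\Xi\|_1
\leq\tfrac12F+\tfrac12\|\Delta\|_2^2+\|\Xi\|_1 .
\]
Thus $F\leq\|\Delta\|_2^2+2\|\Xi\|_1$, and (\ref{eq:F}) completes the proof.
\end{proof}

With $\Xi=0$, Lemma~\ref{lem:L1L2} is exactly what Gao's union bound \cite{G15}
gives after averaging over the messages. The trace-norm term lets us remove the
large eigenvalues that spoil that bound.

\section{Proof of main theorem}
\label{app:main}

For equiprobable messages, Lemmas~\ref{lem:gram}, \ref{lem:det},
and~\ref{lem:dual} give
\[
M\eseq\leq4\Tr\{I-T\}\leq4\sqrt2\,\kappa\leq4\sqrt2\,M\eopt .
\]

Now let $p_1\geq\cdots\geq p_M\geq p_{M+1}\equiv0$. Let $e_m$ be the error
probability of the sequential decoder given message $m$. It depends only on
$\phi_1,\ldots,\phi_m$. Fix any measurement $\{\Lambda_m\}$, and let
$e_m'\equiv1-\Tr\{\Lambda_m\phi_m\}$. The equiprobable case, applied to the first
$j$ vectors, gives
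\[
\sum_{m\leq j}e_m\leq4\sqrt2\sum_{m\leq j}e_m' .
\]
Multiply by $p_j-p_{j+1}\geq0$ and sum over $j$ to obtain
$\sum_mp_me_m\leq4\sqrt2\sum_mp_me_m'$. Taking the infimum over measurements
proves Theorem~\ref{thm:pure}.

\section{Proof of the random-coding bound}
\label{app:MAC}

\textbf{Error Analysis.} We prove (\ref{eq:rc}) by constructing a decomposition
for Lemma~\ref{lem:L1L2}. The rows and columns of $G$ are indexed by message
tuples. For nonempty $J$, let $G_J$ keep the entries $(m,m')$ of $G$ for which
$\{k:m_k\neq m_k'\}=J$, and set the others to zero. Then
\[
G-I=\sum_{J\neq\emptyset}G_J .
\]
If $J$ contains a sender with $M_k=1$, then $G_J=0$ and we omit it.

Fix $J$. Each value of $m_{J^c}$ selects codewords for the senders outside $J$,
and these determine a state $\rho_J$. Let $\Pi$ be the spectral projector of
that state for the interval $[0,1/M_J]$. Define two matrices that vanish unless
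$m_{J^c}=m'_{J^c}$, and in that case have the entries
\begin{align*}
(\Gamma_J^{\mathrm{lo}})_{mm'}&\equiv\bra{\phi_m}\Pi\ket{\phi_{m'}},\\
(\Gamma_J^{\mathrm{hi}})_{mm'}&\equiv\bra{\phi_m}(I-\Pi)\ket{\phi_{m'}}.
\end{align*}
Both are direct sums of Gram matrices, so both are positive semi-definite.

Let $\mathcal{P}_k$ be the map that sets to zero the entries with
$m_k\neq m_k'$. It is a pinching, so it does not increase the trace norm. Let
$\mathcal{Q}_J\equiv\prod_{k\in J}(\mathrm{id}-\mathcal{P}_k)$. This map keeps
exactly the entries with $m_k\neq m_k'$ for all $k\in J$. Therefore
\[
G_J=\Delta_J+\Xi_J,\quad
\Delta_J\equiv\mathcal{Q}_J(\Gamma_J^{\mathrm{lo}}),\quad
\Xi_J\equiv\mathcal{Q}_J(\Gamma_J^{\mathrm{hi}}).
\]
We bound the two parts in turn.

Each factor of $\mathcal{Q}_J$ at most doubles the trace norm. Given the
codewords of the senders outside $J$, the mean of $\phi_m$ is $\rho_J$. Hence
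\begin{align*}
\E\|\Xi_J\|_1&\leq2^{|J|}\,\E\Tr\{\Gamma_J^{\mathrm{hi}}\}\\
&=2^{|J|}M\;\E\Tr\{(I-\Pi)\rho_J\}.
\end{align*}

The matrix $\Delta_J$ is supported on at most $MM_J$ pairs $(m,m')$. For each of
them, $\phi_m$ and $\phi_{m'}$ are independent given the shared codewords, and
each has conditional mean $\rho_J$. Since $\Pi$ commutes with $\rho_J$,
\[
\E\|\Delta_J\|_2^2\leq MM_J\;\E\Tr\{\Pi\rho_J^2\}.
\]

Apply Lemma~\ref{lem:L1L2} with $\Delta=\sum_J\Delta_J$ and $\Xi=\sum_J\Xi_J$.
The $\Delta_J$ have disjoint supports, so their squared Hilbert-Schmidt norms
add. We obtain
\begin{multline*}
\E\,\eseq\leq\sum_{J}\E\Big[2M_J\Tr\{\Pi\rho_J^2\}\\
+2^{|J|+2}\Tr\{(I-\Pi)\rho_J\}\Big].
\end{multline*}
Let $\lambda$ be an eigenvalue of $\rho_J$, and let $s\in[0,1]$. If
$\lambda\leq1/M_J$, then $M_J\lambda^2\leq M_J^s\lambda^{1+s}$. If
$\lambda>1/M_J$, then $\lambda\leq M_J^s\lambda^{1+s}$. This proves
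(\ref{eq:rc}). The norms in Lemma~\ref{lem:L1L2} are unchanged by a relabeling
of the messages, so the order of the tests is irrelevant.

\section{Proof of the mixed-state theorem}
\label{app:mixed}

\textbf{Success Probability.} Let $(\ell,\phi)$ be the random label and pure
state drawn in one round, and let $\sigma_m\equiv p_m\rho_m$. We work in the
real Hilbert space of Hermitian Hilbert-Schmidt operators, with inner product
$\langle Q,Q'\rangle\equiv\Tr\{QQ'\}$. Define
\[
\mathcal{N}(Q)\equiv\E\{(I-\phi)Q(I-\phi)\},\qquad
\mathcal{T}\equiv\mathrm{id}-\mathcal{N}.
\]
For each $\phi$, the map $Q\mapsto(I-\phi)Q(I-\phi)$ is an orthogonal projection
on this space. The maps $\mathcal{N}$ and $\mathcal{T}$ are therefore
self-adjoint, with spectra in $[0,1]$.

Given message $m$, the averaged unnormalized state after $j$ answers of ``no''
is $\mathcal{N}^j(\rho_m)$. The next draw is independent of the earlier ones,
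and the average of $\phi$ over the event $\ell=m$, weighted by its probability,
is $\sigma_m$. The decoder thus outputs $m$ in round $j+1$ with probability
$\Tr\{\sigma_m\mathcal{N}^j(\rho_m)\}$. Summing over rounds and messages gives
\[
1-\varepsilon_t=\sum_m\Big\langle\sigma_m,
\sum_{j=0}^{t-1}\mathcal{N}^j(\sigma_m)\Big\rangle .
\]
For $\lambda\in[0,1]$, we have $(1-\lambda)^t\leq1/(1+t\lambda)$, and so
$\sum_{j<t}(1-\lambda)^j\geq1/(\lambda+1/t)$. With
$\mathcal{T}_t\equiv\mathcal{T}+\mathrm{id}/t$, the spectral theorem gives
\begin{equation}
1-\varepsilon_t\geq\sum_m\langle\sigma_m,\mathcal{T}_t^{-1}(\sigma_m)\rangle .
\label{eq:resolvent}
\end{equation}

\textbf{Comparison with Another Measurement.} Let $\{\Lambda_m^0\}$ be any
measurement, with success probability $r_0$. Set
$\Lambda_m\equiv\Pi\Lambda_m^0\Pi$ and
\[
r\equiv\sum_m\langle\sigma_m,\Lambda_m\rangle=\E\Tr\{\phi\Lambda_\ell\}.
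\]
Since $\Lambda_m^2\leq\Lambda_m$ and $\sum_m\Lambda_m\leq\Pi$, we have
\[
\sum_m\Tr\{\Lambda_m^2\}\leq d,\qquad\sum_m\Tr\{\phi\Lambda_m^2\}\leq1 .
\]
Because $\phi$ has rank one,
$\Tr\{\phi\Lambda_m\phi\Lambda_m\}=(\Tr\{\phi\Lambda_m\})^2$. Therefore
\begin{align*}
\sum_m\langle\Lambda_m,\mathcal{T}(\Lambda_m)\rangle
&=\E\sum_m\left[2\Tr\{\phi\Lambda_m^2\}-(\Tr\{\phi\Lambda_m\})^2\right]\\
&\leq2-\E\,(\Tr\{\phi\Lambda_\ell\})^2\\
&\leq2-r^2 .
\end{align*}
The first inequality keeps only the term $m=\ell$ among the squares, and the
second is Jensen's inequality. By the Cauchy-Schwarz inequality and
(\ref{eq:resolvent}),
\begin{align}
r^2&\leq\sum_m\langle\sigma_m,\mathcal{T}_t^{-1}(\sigma_m)\rangle
\sum_m\langle\Lambda_m,\mathcal{T}_t(\Lambda_m)\rangle\nonumber\\
&\leq(1-\varepsilon_t)(2-r^2+d/t).
\label{eq:CS}
\end{align}
As $r\leq1$, this implies
\begin{equation}
\varepsilon_t\leq\frac{2(1-r^2)+d/t}{2-r^2+d/t}\leq4(1-r)+d/t .
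\label{eq:last}
\end{equation}

\textbf{Effect of the Projector.} We have
\[
r=\sum_m\big\|(\Lambda_m^0)^{1/2}\,\Pi\,\sigma_m^{1/2}\big\|_2^2 .
\]
Replacing $\Pi$ by $I$ in this sum gives $r_0$, and replacing it by $I-\Pi$
gives at most $\delta$. The triangle inequality yields
$\sqrt r\geq\sqrt{r_0}-\sqrt\delta$, and so $r\geq r_0-2\sqrt\delta$. Inserting
this into (\ref{eq:last}) and optimizing over $\{\Lambda_m^0\}$ proves
(\ref{eq:finite}).

The sequence $\varepsilon_t$ is nonincreasing. Letting $t\to\infty$ in
(\ref{eq:CS}) gives $1-\lim_t\varepsilon_t\geq r^2/(2-r^2)$, which is increasing
in $r\in[0,1]$. We can make $\delta$ arbitrarily small with a projector of
finite rank, and we can take $r_0$ arbitrarily close to $1-\eopt$. This proves
the first inequality in (\ref{eq:limit}). The second follows as in
(\ref{eq:last}).

\section{Gaussian codewords with an unrestricted measurement}
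\label{app:limit}

We recall why (\ref{eq:gaussregion}) is achievable by codes whose output states
are exactly Gaussian. We use the following known theorem \cite{S21,W26}. For a
classical-quantum MAC with finite alphabets and a finite-dimensional output,
independent i.i.d.\ random codebooks have vanishing expected error, under a
suitable measurement, whenever $R_J<I(X_J;B|X_{J^c})$ for all nonempty $J$.

Senders with $\Sigma_k=0$ have rate zero and can be dropped. The remaining
bounds in (\ref{eq:gaussregion}) are strictly positive, so it suffices to treat
rates that satisfy them strictly.

For an integer $j$, round both quadratures of each displacement toward zero to a
multiple of $1/j$, and clip them to $[-j,j]$. This gives finite alphabets of
Gaussian states whose mean energies are strictly below the budgets. As part of
its measurement, let the receiver keep the first $j$ Fock levels of each mode
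and map the rest to the vacuum.

As $j\to\infty$, the resulting output converges in trace norm to the original
output for each input. By dominated convergence, so do its averages over $X_J$.
The quantity $I(X_J;B|X_{J^c})$ is the expected relative entropy between the
output and this average. Relative entropy is nonnegative and jointly lower
semicontinuous. By Fatou's lemma, the limit inferior of the finite mutual
informations is thus at least the Gaussian value, which is the right side of
(\ref{eq:gaussregion}). The quoted theorem therefore applies for some finite
$j$.

By the law of large numbers, the expected fraction of codewords that exceed
their budget tends to zero. Replace each of them by the undisplaced codeword.
This increases the error by at most the sum of these fractions over the senders.
The resulting codes have $\eopt\to0$, and their outputs are Gaussian with
covariance $\Sigma_0$ in every mode, as Corollary~\ref{cor:gauss}(b) requires.

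\end{document}
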